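\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\cA{{\mathcal A}}
\newcommand\cM{{\mathcal M}}
\newcommand\hpi{{\widehat\pi}}
\newcommand\hT{{\widehat T}}
\newcommand\hD{{\widehat\Delta}}
\newcommand\Leb{{\rm Leb}}

\begin{document}

\title{Analytic Cherry flows and full families of GIETs in every Rauzy class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marchese and Palmisano proved a Full Family Theorem for generalized interval exchange transformations (GIETs) with flat pieces, and used it to build smooth Cherry flows in higher genus. Both results assume that a certain Rauzy class contains a cyclic permutation. We remove this assumption. For any admissible permutation, any continuous non-decreasing branches and any parameter space, we show that a family realizes every Keane interval exchange provided its length map is essential. This condition is also necessary if the conclusion is to survive all deformations that fix the degenerate members of the family. We deduce that every Keane interval exchange is realized by a real-analytic Cherry flow, with any number of sinks and with prescribed eigenvalue ratios at the associated saddles. When these ratios equal one, we give a family in which the realizing parameter is unique and the quasi-minimal set is exactly the complement of the basins of the sinks.
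\end{abstract}

\maketitle

\section{Introduction}

By Denjoy's theorem, a $C^2$ flow on the torus has no exceptional minimal set. Cherry \cite{Cherry} found that similar behaviour reappears once equilibria are allowed. He produced a real-analytic flow, with a sink and a saddle, having a recurrent orbit whose closure is transversally a Cantor set. The return map of such a flow is a monotone circle map with a flat interval, and any irrational rotation number can be reached in a one-parameter family by the intermediate value theorem. In higher genus, rotations are replaced by interval exchange transformations (IETs), and several parameters have to be adjusted at once.

Marchese and Palmisano solved this realization problem with a Thurston pull-back map, first for invertible generalized IETs \cite{MP1} and then for generalized IETs with flat pieces \cite[Theorem 1.5]{MP2}. From the second result they obtained $C^\infty$ Cherry flows with one sink in higher genus \cite[Theorem 1.1]{MP2}. These theorems require a Rauzy class containing a datum $\pi$ for which $\pi_b\circ\pi_t^{-1}$ is a single cycle. Whether every class has this property is left open in \cite[Question 1.6]{MP2}. The Full Family Theorem of \cite{MP2} also requires that flat pieces sit at the left ends of the branches, and that the parameter be determined both by the singular points and by the singular values.

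We remove all these requirements. Theorem~\ref{ThmFull} holds for every admissible datum, and characterizes the families that realize all Keane IETs robustly. Theorem~\ref{ThmCherry} gives Cherry flows for every admissible datum, with any number of sinks and in the analytic category of Cherry's example. Theorem~\ref{ThmAffine} gives a family in which wandering intervals, which are not excluded in \cite{MP2}, do not occur.

Our method uses neither renormalization nor a Thurston map. To a GIET we attach a compact convex \emph{rotation set}, formed by the vectors of masses that invariant measures give to the branches. We show that the length vector of a Keane IET $T$ lies in this set exactly when the GIET is semi-conjugate to $T$. A homotopy argument then takes the place of the intermediate value theorem.

Several ingredients are classical. The rotation set is an analogue of Schwartzman's asymptotic cycles \cite{Schwartzman}, of Katok's fundamental class \cite{Katok} and of the rotation sets of \cite{MZ}. Semi-conjugacies are commonly obtained by integrating non-atomic invariant measures. From \cite{MP2} we take the idea of marking a point for the sink and shrinking the perturbation near the boundary of the simplex, as well as the argument for uniqueness of the quasi-minimal set. Cherry flows on the torus with expanding return map were studied by Boyd \cite{Boyd}. The maps in Theorem~\ref{ThmAffine} are close to the inverses of the piecewise affine contractions that Pires \cite{Pires} associates to a transitive IET, and Cantor quasi-minimal sets on dilation surfaces appear in \cite{BFG}. Carrand \cite{Carrand} realized self-similar IETs by $C^1$ flows.

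\subsection{GIETs with monotone branches}

Let $\cA$ be an alphabet with $d\geq2$ letters. A \emph{combinatorial datum} $\pi=(\pi_t,\pi_b)$ is a pair of bijections $\cA\to\{1,\dots,d\}$, the top and bottom orders. It is \emph{admissible} if for no $1\le k<d$ do the first $k$ letters of the two orders form the same set. All data below are admissible. Put
$$
\Delta:=\Big\{\lambda\in\RR_{\geq0}^\cA:\sum_\alpha\lambda_\alpha=1\Big\},
$$
and let $\Delta^\circ$ and $\partial\Delta$ be its interior and its boundary. For $\lambda\in\Delta$ and $\varepsilon\in\{t,b\}$, let $I^\varepsilon_\alpha(\lambda)$ be the \emph{closed} interval of length $\lambda_\alpha$ with left endpoint $\sum_{\pi_\varepsilon(\beta)<\pi_\varepsilon(\alpha)}\lambda_\beta$.

\begin{definition}
A \emph{monotone GIET} $f$ over $\pi$ consists of two vectors $a(f),\ell(f)\in\Delta$ and, for each $\alpha$, a continuous non-decreasing surjection
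$$
f_\alpha:\ I^t_\alpha(f):=I^t_\alpha\big(a(f)\big)\longrightarrow I^b_\alpha(f):=I^b_\alpha\big(\ell(f)\big).
$$
It is \emph{degenerate} if $\ell(f)\in\partial\Delta$. We denote by $\cM(\pi)$ the space of monotone GIETs, with the topology of Hausdorff convergence of the graph of each branch. The degenerate ones form the closed subset $\partial\cM(\pi)$.
\end{definition}

For non-degenerate $f$, let $D^t(f)$ and $D^b(f)$ be the sets of endpoints, other than $0$ and $1$, of the top and of the bottom intervals. We write $f(x):=f_\alpha(x)$ when $x\in I^t_\alpha(f)$ is not the right endpoint. We denote by $T_\lambda$ the element with $a=\ell=\lambda$ whose branches are translations. For $\lambda\in\Delta^\circ$ it is an ordinary IET $T$ of $[0,1)$. It is \emph{Keane} if $T^r(D^b(T))\cap D^t(T)=\emptyset$ for all $r\geq0$. By \cite{Keane}, this holds when the lengths are rationally independent, and it implies that every forward and every backward orbit is dense.

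We say that $f\in\cM(\pi)$ is \emph{semi-conjugate} to a Keane IET $T$ over $\pi$ if there is a continuous non-decreasing surjection $h:[0,1]\to[0,1]$ such that, for all $\alpha$,
\begin{equation}\label{EqSemi}
h\big(I^t_\alpha(f)\big)=I^t_\alpha(T)
\quad\text{and}\quad
h\circ f_\alpha=T_\alpha\circ h\ \text{ on }I^t_\alpha(f).
\end{equation}
Then $h(I^b_\alpha(f))=I^b_\alpha(T)$, so $f$ is non-degenerate. For the maps of \cite{MP1,MP2}, condition \eqref{EqSemi} implies that $f$ and $T$ have the same Rauzy path (Remark~\ref{RemRauzy}).

\subsection{Cherry flows}

A datum $\pi$ determines the genus $g\geq1$ of the translation surfaces that suspend it, and the orders $k_1,\dots,k_m\geq0$ of their distinguished points $p_1,\dots,p_m$. A vector field on a closed oriented surface of genus $g$ has \emph{type $(\pi,n)$} if its zeros are the following.
\begin{itemize}
\item Hyperbolic sinks $s_1,\dots,s_n$ and hyperbolic saddles $q_1,\dots,q_n$, where one unstable separatrix of $q_j$ tends to $s_j$.
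\item For each $k_i\geq1$, a zero $p_i$ of index $-k_i$, near which the field is a positive multiple of $\dot z=\sqrt{-1}\,\bar z^{k_i}$.
\end{itemize}
It generates a \emph{Cherry flow} if no orbit joins two zeros, equal or not, apart from the $n$ separatrices from $q_j$ to $s_j$. A \emph{quasi-minimal set} is the closure of a recurrent orbit which is neither a zero nor periodic.

To \emph{mark} $\pi$ is to insert a new letter immediately after an existing letter, the same one in both orders. Let $\hpi$ be obtained by $n\geq1$ markings, with new letters $\beta_1,\dots,\beta_n$, and let $\hD$ be its simplex. An IET $\hT$ over $\hpi$ is an IET $T$ over $\pi$ together with the marked points $x_j:=\min I^t_{\beta_j}(\hT)$. If $T$ is Keane and the $x_j$ lie on distinct orbits avoiding $D^t(T)$, then $\hT$ is Keane. So every Keane $T$ over $\pi$ comes from a Keane $\hT$ over $\hpi$. A semi-conjugacy to $\hT$ gives one to $T$ by merging branches.

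\begin{theorem}\label{ThmCherry}
Let $\pi$ be any admissible datum, let $\hpi$ be obtained from it by $n\geq1$ markings, and let $\rho_1,\dots,\rho_n>0$. There is a family of real-analytic vector fields $Y_\mu$ on closed surfaces $X_\mu$, with $\mu\in\hD^\circ$, such that the following holds.
\begin{enumerate}
\item $Y_\mu$ has type $(\pi,n)$, and the ratio of the stable to the unstable eigenvalue at $q_j$ is $-\rho_j$.
\item $Y_\mu$ has a first return map $f_\mu\in\cM(\hpi)$, in the sense of Definition~\ref{DefSusp}, which has $n$ flat intervals and depends continuously on $\mu$.
\item For every Keane $\hT$ over $\hpi$ there is $\mu$ such that $f_\mu$ is semi-conjugate to $\hT$.
\item For any such $\mu$, the field $Y_\mu$ generates a Cherry flow with no periodic orbit and exactly one quasi-minimal set. The semi-conjugacy induces a bijection between the invariant probability measures of $f_\mu$ and those of $\hT$.
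\end{enumerate}
\end{theorem}

\begin{theorem}\label{ThmAffine}
If $\rho_1=\dots=\rho_n=1$, the family in Theorem~\ref{ThmCherry} can be chosen so that $f_\mu$ is piecewise affine and the following holds for every Keane $\hT$.
\begin{enumerate}
\item The parameter $\mu$ realizing $\hT$ is unique. It is given by \eqref{EqParameter} below.
\item The semi-conjugacy satisfies $h\circ f_\mu=\hT\circ h$ on all of $[0,1)$. Its non-trivial fibres are exactly the flat intervals and their iterated preimages.
\item The quasi-minimal set is the complement of the basins of the sinks, and its Hausdorff dimension is $1$.
\end{enumerate}
\end{theorem}

We do not know whether other wandering intervals occur in the general family of Theorem~\ref{ThmCherry}. We make no claim of smoothness for $f_\mu$ at the ends of its flat intervals, where the passage near a hyperbolic saddle produces a power-type singularity. The measures in Point (4) suspend to invariant measures of the flow which, as in \cite[Corollary 1.2]{MP2}, need not be finite.

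\subsection{The Full Family Theorem}

A \emph{family} is a continuous map $F:P\to\cM(\pi)$, where $P$ is any topological space. We call it \emph{full} if for every Keane IET $T$ over $\pi$ some $F(p)$ is semi-conjugate to $T$. Put $\partial_FP:=F^{-1}(\partial\cM(\pi))$.

\begin{definition}
The family $F$ is \emph{essential} if the map $\ell\circ F:\partial_FP\to\partial\Delta$ has no continuous extension $P\to\partial\Delta$.
\end{definition}

\begin{theorem}\label{ThmFull}
Let $\pi$ be any admissible datum and $F:P\to\cM(\pi)$ any family. The following are equivalent.
\begin{enumerate}
\item $F$ is essential.
\item Every family $G:P\to\cM(\pi)$ that agrees with $F$ on $\partial_FP$ is full.
\item There is a Keane IET $T$ over $\pi$ such that every family $G:P\to\cM(\pi)$ that agrees with $F$ on $\partial_FP$ contains a map semi-conjugate to $T$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{CorFull}
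For any admissible $\pi$, a family $F:P\to\cM(\pi)$ is essential, and hence full, in each of the following cases.
\begin{enumerate}
\item[(a)] $P$ is a closed ball and $\ell\circ F$ restricts to a map $\partial P\to\partial\Delta$ which is not null-homotopic.
\item[(b)] $P=\Delta$, and $\ell_\alpha(F(\lambda))=0$ whenever $\lambda_\alpha=0$.
\end{enumerate}
No family over a separable metric space of dimension less than $d-1$ is essential.
\end{corollary}

Consider a family as in \cite[Definition 1.3]{MP2}. By condition (3) there, it extends to a continuous map $\Delta\to\cM(\pi)$. By condition (1) there, $\ell\circ F$ is a homeomorphism of $\Delta$. So case (a) applies, without the cyclic hypothesis and without condition (2) of that definition. Question 1.6 of \cite{MP2}, which we do not answer, is therefore no longer an obstacle to realization. Case (b) shows, for instance, that the Arnold-type family $\lambda\mapsto\psi\circ T_\lambda$ is full for \emph{every} continuous non-decreasing surjection $\psi$ of $[0,1]$.

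\subsection{Content of this paper}

In \S\ref{SecRot} we introduce the rotation set and show that it detects semi-conjugacy. In \S\ref{SecFull} we prove Theorem~\ref{ThmFull} and Corollary~\ref{CorFull}. In \S\ref{SecSusp} we recall translation surfaces and describe the flows whose return map is semi-conjugate to a Keane IET. Theorem~\ref{ThmCherry} is proved in \S\ref{SecCherry} and Theorem~\ref{ThmAffine} in \S\ref{SecAffine}.

\section{The rotation set}\label{SecRot}

In this section and the next we fix $\pi$ and write $\cM=\cM(\pi)$.

\subsection{A convex model}\label{SecConvex}

For $f\in\cM$ and $(\alpha,s)\in\cA\times[0,1]$ put
$$
x_f(\alpha,s):=\min I^t_\alpha(f)+s\,a_\alpha(f),\qquad y_f(\alpha,s):=f_\alpha\big(x_f(\alpha,s)\big),
$$
and $\varphi_\alpha(s):=y_f(\alpha,s)-y_f(\alpha,0)$. The map $f\mapsto(a,\varphi)$ identifies $\cM$ with the set of pairs in $\Delta\times C([0,1])^\cA$ such that
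\begin{equation}\label{EqModel}
\varphi_\alpha\text{ is non-decreasing},\quad\varphi_\alpha(0)=0,\quad\sum_\alpha\varphi_\alpha(1)=1,\quad a_\alpha=0\Rightarrow\varphi_\alpha\equiv0 .
\end{equation}
This set is convex, and $\ell_\alpha(f)=\varphi_\alpha(1)$ is affine on it.

The identification is a homeomorphism. Indeed, convergence of $(a,\varphi)$ is equivalent to uniform convergence of $x_f$ and $y_f$, which implies convergence of the graphs. Conversely, if the graphs of $f_r$ converge to those of $f$, then their endpoints converge, so $x_{f_r}\to x_f$ uniformly. Uniform continuity of the branches of $f$ then gives $y_{f_r}\to y_f$ uniformly. In particular $\cM$ is a separable metric space.

\subsection{Chains}

Let $T$ be a Keane IET. A \emph{chain} is a sequence $(y_r)$ such that for each $r$ there is a letter $\alpha$ with $y_r\in I^t_\alpha(T)$ and $y_{r+1}=T_\alpha(y_r)$. At a common endpoint of two top intervals either branch may be used.

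\begin{lemma}\label{LemChain}
\begin{enumerate}
\item A forward chain starting in $D^b(T)$ is a forward orbit of $T$ and stays in the interiors of the top intervals. A backward chain starting in $D^t(T)$ is a backward orbit of $T$ and stays in the interiors of the bottom intervals.
\item Apart from finitely many terms, a forward or backward infinite chain is a half-orbit of $T$ avoiding all endpoints. So its terms are dense and eventually pairwise distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $T^{-1}$ is Keane too, it suffices to treat forward chains. A point interior to a top interval has a unique successor, which is interior to a bottom interval and so lies in $(0,1)$. Point (1) follows by induction from the Keane property.

For Point (2), suppose that some term is an endpoint of a top interval. The next term lies in $D^b(T)\cup\{0,1\}$. By admissibility, the successors of $0$ and of $1$ lie in $D^b(T)$. So the chain enters $D^b(T)$, and Point (1) applies from then on.
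\end{proof}

\subsection{Invariant measures}

For $f\in\cM$, call a probability measure $\nu$ on $\cA\times[0,1]$ \emph{invariant} if $(x_f)_*\nu=(y_f)_*\nu$. The \emph{rotation set} of $f$ is
$$
R(f):=\Big\{\big(\nu(\{\alpha\}\times[0,1])\big)_{\alpha\in\cA}:\nu\text{ invariant}\Big\}\subset\Delta .
$$

\begin{lemma}\label{LemRot}
The set $R(f)$ is non-empty, compact and convex, and $\{(f,\mu):\mu\in R(f)\}$ is closed in $\cM\times\Delta$. Moreover $\mu\in R(T_\mu)$ for every $\mu\in\Delta$.
\end{lemma}

\begin{proof}
Since $x_f$ is onto $[0,1]$, there is a sequence $(\xi_r)$ in $\cA\times[0,1]$ with $x_f(\xi_{r+1})=y_f(\xi_r)$. Any weak limit of its empirical measures is invariant. Convexity is clear. If $f_r\to f$ and $\nu_r$ is invariant for $f_r$, then any weak limit of $\nu_r$ is invariant for $f$, because $x_{f_r}$ and $y_{f_r}$ converge uniformly. The masses of the open and closed sets $\{\alpha\}\times[0,1]$ pass to the limit. This gives closedness and compactness. Finally $\sum_\alpha\mu_\alpha\,\delta_\alpha\otimes\Leb$ is invariant for $T_\mu$.
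\end{proof}

\begin{proposition}\label{PropKey}
Let $T=T_\lambda$ be Keane and $f\in\cM$. Then $f$ is semi-conjugate to $T$ if and only if $\lambda\in R(f)$. In particular $\lambda\notin R(f)$ when $f$ is degenerate.
\end{proposition}

\begin{proof}
If $h$ is a semi-conjugacy, then by \eqref{EqSemi} the branch $f_\alpha$ carries the restriction of the non-atomic measure $dh$ to $I^t_\alpha(f)$ onto its restriction to $I^b_\alpha(f)$. Both have mass $\lambda_\alpha$. Lifting $dh$ by $x_f$ gives $\lambda\in R(f)$.

Conversely, let $\nu$ be invariant with mass vector $\lambda$. Let $\sigma_\alpha$ be the image under $x_f$ of the restriction of $\nu$ to $\{\alpha\}\times[0,1]$, and put $\sigma'_\alpha:=(f_\alpha)_*\sigma_\alpha$. These measures have mass $\lambda_\alpha$ and are carried by $I^t_\alpha(f)$ and $I^b_\alpha(f)$ respectively. Invariance means that
$$
\sigma:=\sum_\alpha\sigma_\alpha=\sum_\alpha\sigma'_\alpha .
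$$
Put $h(z):=\sigma([0,z])$. For $x$ interior to $I^t_\alpha(f)$ and $z$ interior to $I^b_\alpha(f)$ we have
\begin{equation}\label{EqDistr}
h(x)=\min I^t_\alpha(T)+\sigma_\alpha([0,x]),\qquad h(z)=\min I^b_\alpha(T)+\sigma'_\alpha([0,z]).
\end{equation}

We claim that $\sigma$ has no atoms. Let $N\subset[0,1]$ be the set of points that are not atoms, and let $S$ be the closure of $h(N)$. Let $N'$ be $N$ minus the endpoints of the bottom intervals of $f$. The set $N'$ is dense in $[0,1]$ and $h$ is continuous at the points of $N$, so $h(N')$ is dense in $S$.

Take $z\in N'$. It is interior to some $I^b_\alpha(f)$. Choose $x$ with $f_\alpha(x)=z$; it is interior to $I^t_\alpha(f)$. Since $\sigma_\alpha(f_\alpha^{-1}(z))=\sigma'_\alpha(\{z\})=0$, we have $x\in N$ and $\sigma_\alpha([0,x])=\sigma'_\alpha([0,z])$. By \eqref{EqDistr}, $h(x)\in I^t_\alpha(T)$ and $h(z)=T_\alpha(h(x))$. Passing to the closure,
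$$
S\subset\bigcup_\alpha T_\alpha\big(S\cap I^t_\alpha(T)\big).
$$
Hence the non-empty closed set $S$ contains a backward infinite chain, and $S=[0,1]$ by Lemma~\ref{LemChain}. But if $z$ were an atom, $h$ would omit the interval $\big(h(z)-\sigma(\{z\}),h(z)\big)$. This proves the claim.

It follows that $h$ is continuous and onto, and that \eqref{EqDistr} holds on the closed intervals. Every fibre of $f_\alpha$ is $\sigma_\alpha$-null, so $\sigma_\alpha([0,x])=\sigma'_\alpha([0,f_\alpha(x)])$ for all $x\in I^t_\alpha(f)$. Together with \eqref{EqDistr}, this gives \eqref{EqSemi}.
\end{proof}

\section{Proof of the Full Family Theorem}\label{SecFull}

\subsection{The complement of a semi-conjugacy class}

We use Borsuk's homotopy extension theorem \cite[Chapter VI]{HW}: if two maps from a closed subset of a separable metric space to a sphere are homotopic, and one of them extends to the whole space, then so does the other.

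\begin{proposition}\label{PropRetract}
Let $T=T_\lambda$ be Keane, and let $\Omega\subset\cM$ be the set of maps that are not semi-conjugate to $T$. Then $\partial\cM\subset\Omega$, and $\ell:\partial\cM\to\partial\Delta$ extends to a continuous map $\Phi:\Omega\to\partial\Delta$.
\end{proposition}

\begin{proof}
Let $V:=\{v\in\RR^\cA:\sum_\alpha v_\alpha=0\}$, and take $f\in\Omega$. By Proposition~\ref{PropKey}, $\lambda$ lies outside the compact convex set $R(f)$. So there is $v_f\in V$ with $\langle v_f,\mu-\lambda\rangle>0$ for all $\mu\in R(f)$. By Lemma~\ref{LemRot} and compactness of $\Delta$, the same vector works for all maps near $f$. A partition of unity gives a continuous map $v:\Omega\to V$ such that
\begin{equation}\label{EqSep}
\langle v(f),\mu-\lambda\rangle>0\quad\text{for all }f\in\Omega\text{ and }\mu\in R(f).
\end{equation}
Since $R(f)\neq\emptyset$, the map $v$ does not vanish.

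For $f\in\partial\cM$ and $s\in[0,1]$, form $f^s:=(1-s)f+sT_{\ell(f)}$ in the convex model \eqref{EqModel}. We have $\ell(f^s)=\ell(f)$, so $f^s\in\partial\cM\subset\Omega$. Thus $v|_{\partial\cM}$ is homotopic in $V\setminus\{0\}$ to $f\mapsto v(T_{\ell(f)})$. Since $\ell(f)\in R(T_{\ell(f)})$, inequality \eqref{EqSep} gives
$$
\big\langle v(T_{\ell(f)}),\ell(f)-\lambda\big\rangle>0 .
$$
So the linear homotopy from $v(T_{\ell(f)})$ to $\ell(f)-\lambda$ also avoids $0$.

By Borsuk's theorem, the map $f\mapsto(\ell(f)-\lambda)/|\ell(f)-\lambda|$ extends from $\partial\cM$ to a continuous map $u$ from $\Omega$ to the unit sphere of $V$. Let $\Phi(f)$ be the point where the ray from $\lambda$ in the direction $u(f)$ meets $\partial\Delta$.
\end{proof}

\subsection{Proof of Theorem~\ref{ThmFull}}

(1)$\Rightarrow$(2). Suppose that $G$ agrees with $F$ on $\partial_FP$ and contains no map semi-conjugate to some Keane $T$. With $\Phi$ as in Proposition~\ref{PropRetract}, the map $\Phi\circ G:P\to\partial\Delta$ extends $\ell\circ F|_{\partial_FP}$. So $F$ is not essential.

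(2)$\Rightarrow$(3). This holds because Keane IETs over $\pi$ exist.

(3)$\Rightarrow$(1). Suppose that $\ell\circ F|_{\partial_FP}$ has a continuous extension $e:P\to\partial\Delta$. Given $p$, write $F(p)=(a,\varphi)$ and $c_\alpha:=\max\{e_\alpha(p)-\varphi_\alpha(1),0\}$. Define $G(p)=(a',\varphi')$ by
$$
a':=\frac{a+c}{1+\sum_\alpha c_\alpha},\qquad\varphi'_\alpha(s):=\min\{\varphi_\alpha(s),e_\alpha(p)\}+c_\alpha s .
$$
Then $\varphi'_\alpha(1)=e_\alpha(p)$ and \eqref{EqModel} holds. The family $G$ is continuous and agrees with $F$ on $\partial_FP$. All its members are degenerate, so none is semi-conjugate to a Keane IET. \qed

\subsection{Proof of Corollary~\ref{CorFull}}

In case (a), an extension $P\to\partial\Delta$ would be a null-homotopy of the boundary map. In case (b), the segment from $\lambda\in\partial\Delta$ to $\ell(F(\lambda))$ lies in $\partial\Delta$. So the boundary map is homotopic to the identity, and (a) applies. Finally, if $P$ is separable metric with $\dim P\leq d-2$, then every map from a closed subset of $P$ to the $(d-2)$-sphere $\partial\Delta$ extends to $P$ \cite[Chapter VI]{HW}. \qed

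\begin{remark}
Continuity up to the boundary cannot be dropped from case (b). Take $d=2$ and $\lambda=(1-t,t)$ with $0<t<1$. For $1/3\le t\le2/3$ use the rotation by $t$. For the other values use the piecewise affine circle homeomorphism determined by the cycle $0\mapsto t\mapsto1-t\mapsto0$. This family is continuous on $\Delta^\circ$ and has $a=\ell=\lambda$, but all its rotation numbers lie in $[1/3,2/3]$.
\end{remark}

\begin{remark}\label{RemRauzy}
Suppose that each branch of $f$ is injective outside an initial interval, as in \cite{MP2}, and that $h$ satisfies \eqref{EqSemi}. Then $h$ sends that initial interval to $\min I^t_\alpha(T)$. The last top interval and the last bottom interval of $T$ have different left endpoints. Since $h$ is monotone, the Rauzy--Veech step of \cite[\S2.2]{MP2} is defined for $f$ and has the same type as for $T$. The new branches are restrictions and compositions of the old ones, so $h$ restricts to a semi-conjugacy of the induced maps. By induction, $f$ and $T$ have the same infinite Rauzy path.

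Condition \eqref{EqSemi} gives $h(f(x))=T(h(x))$ whenever $h(x)$ is not an endpoint of a top interval. We state it branch by branch because this identity can fail on a fibre lying to the left of an endpoint. That already happens for a Denjoy homeomorphism cut open inside a wandering interval.
\end{remark}

\section{Translation surfaces and return maps}\label{SecSusp}

\subsection{The polygon}\label{SecPolygon}

We use Masur's construction \cite{Masur} for the marked datum $\hpi$. For each of its letters put
$$
\tau_\alpha:=\hpi_b(\alpha)-\hpi_t(\alpha),\qquad y^\varepsilon_\alpha:=\sum_{\hpi_\varepsilon(\beta)<\hpi_\varepsilon(\alpha)}\tau_\beta,\qquad H_\alpha:=y^t_\alpha-y^b_\alpha .
$$
These are integers, and $\sum_\alpha\tau_\alpha=0$. By admissibility, $y^t_\alpha\geq1$ unless $\alpha$ is first in the top order, and $y^b_\alpha\leq-1$ unless $\alpha$ is first in the bottom order. Hence $H_\alpha\geq1$.

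For $\mu\in\hD^\circ$, arrange the vectors $(\mu_\alpha,\tau_\alpha)$ in the top order and in the bottom order. The two broken lines run from $(0,0)$ to $(1,0)$ and bound a polygon. Gluing sides with the same letter gives a translation surface $X^0_\mu$ of genus $g$. The upward vertical flow returns to $I:=(0,1)\times\{0\}$ by the map $T_\mu$, with return times $H_\alpha$.

The vertices give the points $p_i$ and $n$ regular marked points. The $j$-th marked point comes from the left endpoints of the two sides $\beta_j$. The point $p_i$ has $k_i+1$ incoming vertical rays, one for each vertex of its class that is interior to the top broken line.

\subsection{Analytic vector fields}

Near $p_i$ the flat coordinate is $w=z^{k_i+1}$, and the vertical field $\dot w=\sqrt{-1}$ is a positive multiple of the analytic field $\dot z=\sqrt{-1}\,\bar z^{k_i}$. Local fields of this kind can be patched together.

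\begin{lemma}\label{LemPatch}
Let $(V_a)$ be a finite open cover of a closed real-analytic surface, and let $Y_a$ be an analytic vector field on $V_a$. Suppose that on each overlap the fields do not vanish and are positively proportional. Then there is a global analytic field which on each $V_a$ is a positive analytic multiple of $Y_a$.
\end{lemma}

\begin{proof}
Write $Y_a=e^{c_{ab}}Y_b$. Then $(c_{ab})$ is a cocycle of real-analytic functions. The sheaf of such functions has vanishing first cohomology on any paracompact real-analytic manifold \cite{Cartan,Grauert}. So $c_{ab}=u_b-u_a$ with $u_a$ analytic on $V_a$, and the fields $e^{u_a}Y_a$ agree on overlaps.
\end{proof}

Multiplication by a positive function preserves orbits, hyperbolicity and eigenvalue ratios.

\subsection{Return maps}

When $k_i=0$, we regard $p_i$ as a distinguished regular point and call its two half-orbits separatrices.

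\begin{definition}\label{DefSusp}
A field of type $(\pi,n)$ has \emph{first return map} $f$, where $f\in\cM(\hpi)$ is non-degenerate, if there is a transverse open arc $I$, identified with $(0,1)$, with the following properties.
\begin{enumerate}
\item The branch $f_{\beta_j}$ is constant on a non-trivial initial interval $U_j$, and the branches are strictly increasing elsewhere. Without meeting $I$ again, the interior points of $U_j$ flow to $s_j$ and its endpoints flow to $q_j$.
\item The points of $D^t(f)$ outside the $U_j$ flow to the points $p_i$ without meeting $I$ again. Every remaining point $x\in I$ first returns at $f(x)$.
\item Apart from the zeros and the separatrices from $q_j$ to $s_j$, every orbit meets $I$. The other outgoing separatrices of the $p_i$ and $q_j$ first meet $I$ in $D^b(f)$.
\end{enumerate}
\end{definition}

Given a semi-conjugacy $h$, let $Z$ be the set of points whose fibre is a single point. Let $K$ be $[0,1]$ minus the relative interiors of the fibres. Only countably many fibres are non-trivial, and $h$ is non-constant near each point of $K$, so $K=\overline Z$.

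\begin{proposition}\label{PropFlow}
Suppose that $Y$ has first return map $f$, and that $f$ is semi-conjugate to a Keane $\hT$. Then Point (4) of Theorem~\ref{ThmCherry} holds for $Y$, and the quasi-minimal set contains $K\cap I$.
\end{proposition}

\begin{proof}
Consider an outgoing separatrix other than those from $q_j$ to $s_j$. It first meets $I$ at a point $x$ with $h(x)\in D^b(\hT)$. By Lemma~\ref{LemChain}, the forward orbit of $h(x)$ avoids $D^t(\hT)$, and this set contains $h(D^t(f))$ and every $h(U_j)$. So the separatrix returns to $I$ forever, above the dense orbit of $h(x)$. It neither tends to a zero nor passes through a point $p_i$. There are no sources, so the flow is a Cherry flow. It also follows that an orbit passes at most once through the set of regular points $p_i$.

Now take a half-orbit that meets $I$ infinitely often. Apart from finitely many of them, its successive intersections project under $h$ to a chain. By Lemma~\ref{LemChain}, the projections are dense and eventually distinct. So the orbit is not periodic. It accumulates at every point of $Z\cap I$, hence of $K\cap I$, and at no point interior to a fibre.

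A recurrent orbit other than a zero meets $I$ and accumulates at its own intersections with $I$. These therefore lie in $K$, while the closure of the orbit contains $K\cap I$. So any two such orbits have the same closure. To see that one exists, choose $z\in Z$ such that the forward orbit of $h(z)$ avoids all endpoints. This excludes only countably many values of $h(z)$. The orbit of $z$ returns forever and accumulates at $z$.

Finally, a forward orbit of $f$ projects to a chain, so it visits each fibre finitely often. By Poincar\'e recurrence, every fibre is null for every $f$-invariant probability measure. Let $E\subset[0,1)$ be a countable union of full $\hT$-orbits containing all endpoints, and all values with non-trivial fibre, that lie in $[0,1)$. Then $h$ is a Borel isomorphism from $h^{-1}([0,1)\setminus E)$ to $[0,1)\setminus E$ which conjugates $f$ to $\hT$. These two sets have full measure for all invariant probability measures of $f$ and of $\hT$ respectively. This gives the bijection.
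\end{proof}

\section{Construction of analytic Cherry flows}\label{SecCherry}

An analytic field cannot be modified inside a small box. We therefore insert the sinks along closed transversal curves.

\subsection{The model annulus}

A \emph{Cherry annulus} is an analytic vector field on a neighbourhood of $\RR/\ZZ\times[0,1]$ which points upward along the boundary, and whose orbits in the annulus are the following.
\begin{itemize}
\item A hyperbolic sink and a hyperbolic saddle.
\item Two unstable separatrices, one tending to the sink and one leaving at $(0,1)$.
\item Two stable separatrices, entering at the ends of an arc $U$ of the bottom circle.
\item The orbits entering through the interior of $U$, which tend to the sink.
\item The orbits entering outside $U$, which leave through the top circle.
\end{itemize}
The transition map from bottom to top extends to a continuous monotone degree one map $G$ of $\RR/\ZZ$. It satisfies $G(U)=0$ and is strictly increasing outside $U$.

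This is the classical phase portrait of a Cherry flow on the torus, cut along a transversal (see \cite[Chapter 4]{PdM}). It exists with any eigenvalue ratio $-\rho$ at the saddle. To see this, start from a smooth model equal to $(-x,y)$ in coordinates near the saddle. Multiply the first component by a positive function equal to $\rho$ near the saddle and to $1$ outside a small square. This does not change the portrait. Then approximate in the $C^1$ topology by a field that is trigonometric in the first variable and polynomial in the second, keeping the $1$-jets at the two zeros. The portrait is Morse--Smale and transverse to the boundary, so it persists. A rotation puts the exit point at $(0,1)$.

\begin{lemma}\label{LemGlue}
There is a continuous family $(\phi_\delta)_{\delta>0}$ of orientation-preserving analytic diffeomorphisms of $\RR/\ZZ$ such that $G\circ\phi_\delta$ has a lift within $\delta$ of the identity.
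\end{lemma}

\begin{proof}
Lift $G$ to $\RR$ and put $\psi(x):=\max G^{-1}(x)$. This map is increasing, commutes with $x\mapsto x+1$, and satisfies $G\circ\psi=\mathrm{id}$. Let $\psi_s$ be its convolution with the Gaussian of variance $s$. Then $\psi_s$ is analytic, has positive derivative and commutes with $x\mapsto x+1$. Given $\epsilon>0$, for all small $s$ and all $x$ we have
$$
\psi(x-\epsilon)-\epsilon\leq\psi_s(x)\leq\psi(x+\epsilon)+\epsilon .
$$
Since $G$ is monotone and uniformly continuous, $G\circ\psi_s\to\mathrm{id}$ uniformly as $s\to0$. Take $\phi_\delta:=\psi_{s(\delta)}$ for a sufficiently small continuous function $s(\delta)>0$.
\end{proof}

\subsection{A family of vector fields}

Fix Cherry annuli $A_1,\dots,A_n$ with ratios $-\rho_j$ and transition maps $G_j$, and let $\phi_{j,\delta}$ be given by Lemma~\ref{LemGlue}. For $\mu\in\hD^\circ$ put
$$
H:=\max_\alpha H_\alpha,\qquad\eta:=\min_\alpha\mu_\alpha,\qquad\delta:=\frac{\eta}{10nH^2}.
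$$
The height modulo $1$ is well defined on $X^0_\mu$, because the gluing translations have integer vertical part. The vertices and $I$ have height $0$, so every other level set is a finite union of closed horizontal leaves. Let $C_j$ be the leaf through the point
$$
o_j:=\big(\min I^t_{\beta_j}(\mu),\ j/(n+1)\big),
$$
which lies in the polygon because $y^t_{\beta_j}\geq1$. The curves $C_j$ are pairwise disjoint, avoid $I$ and the vertices, and have length at most $H$. Identify $C_j$ with $\RR/\ZZ$ proportionally to arc length, with origin $o_j$.

Cut $X^0_\mu$ along each $C_j$ and insert $A_j$. Glue the lower bank to the bottom circle by $\phi_{j,\delta}$, and the top circle to the upper bank by the identity. Extending the gluings to collars by the flows gives an analytic surface $X_\mu$ of genus $g$. Lemma~\ref{LemPatch} gives an analytic field $Y_\mu$ on it which satisfies Point (1) of Theorem~\ref{ThmCherry}.

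\begin{lemma}\label{LemReturn}
The field $Y_\mu$ has a first return map $f_\mu\in\cM(\hpi)$ which depends continuously on $\mu\in\hD^\circ$. The graph of each branch of $f_\mu$ is within $\eta$ of the corresponding graph for $T_\mu$.
\end{lemma}

\begin{proof}
In $X^0_\mu$, call \emph{critical} the vertical segments that join a point $p_i$ to its first intersection with $I$, in either direction, and the first-return segments through the $o_j$. Together with $I$, they cut $X^0_\mu$ into rectangles of width $\mu_\alpha\geq\eta$ and height $H_\alpha$. So distinct intersections of critical segments with a curve $C_j$ are at least $\eta$ apart along $C_j$. The same holds along $I$, counting its endpoints. Each rectangle crosses the curves $C_j$ at most $nH$ times, in an order that does not depend on $\mu$.

In $X_\mu$, a passage through $A_j$ acts on $C_j$ by $G_j\circ\phi_{j,\delta}$, which moves points by at most $H\delta=\eta/(10nH)$ in arc length. In particular the flat arc of this map lies within $H\delta$ of its value $o_j$.

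Follow the separatrices of the $p_i$ until they meet $I$. Do the same for the two stable separatrices of $q_j$ and for its unstable separatrix leaving $A_j$. By induction on the number of annuli crossed, each of them stays within horizontal distance $\eta/10$ of the corresponding critical segment. Indeed, as long as this holds, any annulus $A_i$ that it crosses is met at distance at least $\eta/2$ from $o_i$. So it avoids both the flat arc and its value, and is displaced by at most $H\delta$. There are at most $nH$ such crossings.

These separatrices therefore reach $I$ in the same order as the critical segments. The two stable separatrices of $q_j$ bound an interval $U_j\subset I$, whose interior flows to $s_j$. The rest of the surface is cut into one band for each letter $\alpha$, and this band crosses the same annuli in the same order as the rectangle $\alpha$. We attach $U_j$ to the top interval of $\beta_j$. This gives $f_\mu$ as in Definition~\ref{DefSusp}.

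Each branch of $f_\mu$ is a composition of translations and at most $nH$ lifts of the maps $G_j\circ\phi_{j,\delta}$, written in arc length. It differs from the translation given by $T_\mu$ by at most $\eta/10$, and its domain has endpoints within $\eta/10$ of those for $T_\mu$. This gives the estimate. The endpoints are obtained by fixed finite compositions of translations, of the maps $G_j\circ\phi_{j,\delta}$, and of their inverses away from $o_j$, starting from vertices, from the $o_j$ or from the ends of the flat arcs. All of these vary continuously with $\mu$, and so does $f_\mu$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{ThmCherry}}

Point (2) is Lemma~\ref{LemReturn}. Put $f_\mu:=T_\mu$ for $\mu\in\partial\hD$. Since $\eta\to0$ at the boundary, the same lemma shows that $\mu\mapsto f_\mu$ is continuous on $\hD$. By Corollary~\ref{CorFull}(b) this family is full. A member semi-conjugate to $\hT$ is non-degenerate, so its parameter lies in $\hD^\circ$. This proves Point (3). Point (4) is Proposition~\ref{PropFlow}. \qed

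\section{Cherry flows without wandering intervals}\label{SecAffine}

\subsection{A piecewise affine family}

For $\mu\in\hD$ put
$$
b=b(\mu):=\frac1n\sum_\alpha\big(1-e^{-H_\alpha}\big)\mu_\alpha>0 .
$$
Define $f_\mu\in\cM(\hpi)$ as follows. Its bottom lengths are $\ell(f_\mu)=\mu$. The top interval of $\beta_j$ begins with a flat interval $U_j$ of length $b$. Apart from these flat intervals, the branch $\alpha$ is affine with slope $e^{H_\alpha}\geq e$, on an interval of length $e^{-H_\alpha}\mu_\alpha$. The top lengths add up to $1$ by the choice of $b$. The family is continuous on $\hD$, so it is full by Corollary~\ref{CorFull}(b). As before, realizing parameters lie in $\hD^\circ$.

\subsection{The surface and the vector field}

Fix $\mu\in\hD^\circ$. We bend the polygon of \S\ref{SecPolygon} by replacing each height $y$ with $-e^{-y}$. Let $[u_\alpha,u'_\alpha]$ be the non-flat part of $I^t_\alpha(f_\mu)$, and write $I^b_\alpha(f_\mu)=[v_\alpha,v'_\alpha]$. In the plane, with complex coordinate $w$, draw
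\begin{align*}
&\text{the top side $\alpha$ from }\big(u_\alpha,-e^{-y^t_\alpha}\big)\text{ to }\big(u'_\alpha,-e^{-y^t_\alpha-\tau_\alpha}\big),\\
&\text{the bottom side $\alpha$ from }\big(v_\alpha,-e^{-y^b_\alpha}\big)\text{ to }\big(v'_\alpha,-e^{-y^b_\alpha-\tau_\alpha}\big).
\end{align*}
The bottom sides form a broken line from $(0,-1)$ to $(1,-1)$, lying below $I:=(0,1)\times\{-1\}$. The top sides form a broken line above $I$, with a horizontal opening of width $b$ over each $U_j$. Consider the region between the two lines, with a vertical half-strip attached above each opening.

Glue the two edges of each half-strip by the translation $w\mapsto w+b$. Glue the top side $\alpha$ to the bottom side $\alpha$ by
$$
w\mapsto e^{H_\alpha}(w-u_\alpha)+v_\alpha .
$$
This map matches the two sides because $H_\alpha=y^t_\alpha-y^b_\alpha$. On real parts it acts as the branch $\alpha$ of $f_\mu$.

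All gluing maps have the form $w\mapsto cw+c'$ with $c>0$ and $c'\in\RR$. Their composition around a class of vertices fixes a vertex. Since no vertex is real, this composition is the identity. So each class has a coordinate $z$ with $w-w_0=z^{k+1}$, where $k+1$ is the number of incoming vertical rays. The classes $p_i$ are those of \S\ref{SecPolygon} and keep their orders $k_i$. The $j$-th marked class now contains two top vertices, namely the corners of the $j$-th half-strip. It gives a point $q_j$ with $k=1$.

Each glued half-strip is a punctured disc with coordinate $\zeta=\exp(2\pi\sqrt{-1}\,w/b)$. Filling in the punctures $s_j$ gives a closed Riemann surface $X_\mu$. Consider the local fields
$$
\dot w=\sqrt{-1}\ \text{ at regular points},\qquad\dot z=\sqrt{-1}\,\bar z^k\ \text{ near vertices},\qquad\dot\zeta=-\zeta\ \text{ near }s_j .
$$
They are positively proportional on overlaps, so Lemma~\ref{LemPatch} gives an analytic field $Y_\mu$. Each $s_j$ is a hyperbolic sink, and each $q_j$ is a hyperbolic saddle with opposite eigenvalues. The glued edges of the $j$-th half-strip form a separatrix from $q_j$ to $s_j$. The indices add up to $-\sum_ik_i=2-2g$, so $X_\mu$ has genus $g$.

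The orbits are vertical lines, and every vertical chord of the region crosses $I$. Hence $Y_\mu$ has first return map $f_\mu$. In view of Proposition~\ref{PropFlow}, this family satisfies all of Theorem~\ref{ThmCherry} with $\rho_j=1$.

\subsection{End of the proof of Theorem~\ref{ThmAffine}}

Let $h$ be a semi-conjugacy from $f=f_\mu$ to a Keane $\hT$. Then $h(U_j)=x_j$. Put
$$
O:=\big\{\hT^{-r}(x_j):r\geq0,\ 1\leq j\leq n\big\}.
$$
By Lemma~\ref{LemChain}, the points of $O$ are interior to bottom intervals, and those with $r\geq1$ are also interior to top intervals. In particular the listed points are pairwise distinct.

\emph{Point (2).} Suppose that the fibre $J_0$ over a point $y_0$ is non-trivial. We build a chain $(y_r)$ and non-trivial intervals $J_r\subset h^{-1}(y_r)$, stopping if $y_r$ is a marked point. If $y_r$ is not marked, then $J_r$ meets no flat interval. Choose a non-trivial subinterval of $J_r$ lying in one top interval, taking all of $J_r$ when $y_r$ is not an endpoint. Let $J_{r+1}$ be its image under the corresponding branch.

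If the process never stopped, Lemma~\ref{LemChain} would give $|J_{r+1}|\geq e|J_r|$ for all large $r$, which is impossible. So some $y_r$ is marked, and $y_0\in O$ by Lemma~\ref{LemChain}(1). Thus all fibres over points outside $O$ are trivial.

The fibre over $x_j$ is mapped into the trivial fibre over $\hT(x_j)\in D^b(\hT)$, so it equals $U_j$. For any other $y\in O$, let $\alpha(y)$ be the letter of the top interval containing $y$. The fibre over $y$ is mapped affinely, with slope $e^{H_{\alpha(y)}}$, onto the fibre over $\hT(y)$. So the non-trivial fibres are the $U_j$ and their iterated preimages.

The fibre over the right endpoint of $I^t_\alpha(\hT)$ is either a point or some $U_j$. In both cases it meets $I^t_\alpha(f)$ only at the right endpoint. Hence \eqref{EqSemi} gives $h\circ f=\hT\circ h$ on all of $[0,1)$.

\emph{Point (1).} Define $\omega:O\to(0,1]$ by $\omega(x_j):=1$, and by $\omega(y):=e^{-H_{\alpha(y)}}\omega(\hT(y))$ at the other points. This function depends only on $\hT$. The fibre over $y\in O$ has length $b\,\omega(y)$.

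The map $f$ sends $Z\cap[0,1)$ injectively into itself, because $\hT$ is a bijection and $\hT(y)\in O$ implies $y\in O$. Its slopes on this set are at least $e$. So $\Leb(Z)\geq e\,\Leb(Z)$, and $\Leb(Z)=0$. Since $I^b_\alpha(f)=h^{-1}(I^b_\alpha(\hT))$, we obtain
\begin{equation}\label{EqParameter}
\mu_\alpha=\frac{\sum_{y\in O\cap I^b_\alpha(\hT)}\omega(y)}{\sum_{y\in O}\omega(y)} .
\end{equation}
Thus $\mu$ is determined by $\hT$.

\emph{Point (3).} Let $Q$ be the quasi-minimal set. The basins of the sinks are open and contain no recurrent orbit other than the sinks, so they are disjoint from $Q$. By Point (2), every point interior to a fibre lies in a basin. Hence any orbit outside the basins, other than a zero, meets $I$ in $K$. It lies in $Q$ by Proposition~\ref{PropFlow}. Each zero other than a sink is in the closure of such an orbit, namely an outgoing separatrix that returns forever. So $Q$ is the complement of the basins.

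Finally, remove from $[0,1]$ the interiors of the fibres over the points $\hT^{-r}(x_j)$ with $r<N$. At most $nN+1$ intervals remain, and they cover $K$. Since $\Leb(Z)=0$, their total length is at most $nb\sum_{r\geq N}e^{-r}$. So $K$ has box dimension zero. Apart from finitely many orbits, $Q$ is covered by countably many smooth images of products of a subset of $K$ with an interval. It also contains a regular orbit. Therefore its Hausdorff dimension is $1$. \qed

\end{document}
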